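\documentclass[11pt]{amsart}

\usepackage[arrow,matrix]{xy}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\Cusim}{\mathrm{Cu}^\sim}
\newcommand{\ov}[1]{\overline{#1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\her}{her}
\DeclareMathOperator{\Ker}{Ker}
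\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Lsc}{Lsc}

\title{A Mayer--Vietoris theorem for the augmented Cuntz semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a Mayer--Vietoris theorem for the augmented Cuntz semigroup $\Cusim$ of Robert and Santiago. For any pullback of C*-algebras along a surjection onto $C$, the order information lost by restricting to the two sides is accounted for by indices of matrices over $C$. The functor $\Cusim$ preserves all such pullbacks up to the action of $K_1(C)$ if and only if $C$ has stable rank one. It is exact on all extensions with quotient $C$, up to the same action, if and only if the unitization of $C$ is stably finite. We also determine its behavior on every split extension. These results extend the split exactness theorem of Robert and Santiago, and correct it for infinite quotients.
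\end{abstract}

\maketitle

\section{Introduction}
K-theory owes much of its usefulness in the classification of C*-algebras to its exact sequences, which compute the invariant of an algebra from the pieces it is made of. The augmented Cuntz semigroup $\Cusim(A)$ is a finer invariant than $K_0(A)$ in the stably finite case. Robert introduced it in \cite{Rob12} as a classifying invariant for inductive limits of one-dimensional noncommutative CW complexes with trivial $K_1$-group. Robert and Santiago \cite{RS} later modified the definition and obtained a stable and continuous functor on all C*-algebras. Their exactness theorem \cite[Theorem 5.3]{RS} concerns an extension
\begin{equation}\label{ext}
0\longrightarrow I\stackrel{\iota}{\longrightarrow}A\stackrel{\pi}{\longrightarrow}C\longrightarrow 0.
\end{equation}
It states that $\im\Cusim(\iota)=\Ker\Cusim(\pi)$ if the unitization $\tilde C$ is stably finite, and that $\Cusim(\iota)$ is an order embedding if the extension splits.

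This theorem does not describe the map $\Cusim(\iota)$ when the extension fails to split, and it does not apply to algebras obtained by gluing. Moreover, its second assertion needs a finiteness hypothesis: it fails for a split extension with ideal $\K$ and quotient $\mathcal O_2$ (Example \ref{counter}). Here we deal with all three points by studying pullbacks
\begin{equation}\label{square}
\vcenter{\xymatrix{D\ar[r]\ar[d]&B\ar[d]^{\phi}\\ A\ar[r]^{\pi}&C}}
\qquad D=\{(a,b)\in A\oplus B:\pi(a)=\phi(b)\},
\end{equation}
where $\pi$ is surjective. We call \eqref{square} a \emph{Milnor square over $C$}. Extensions are the case $B=0$. We attach an index in $\Cusim(D)$ to suitable contractive matrices over $\tilde C$; on unitaries it defines a map $\partial\colon K_1(C)\to\Cusim(D)$. We prove that
\begin{enumerate}
\item for every Milnor square, two elements of $\Cusim(D)$ compare in both $\Cusim(A)$ and $\Cusim(B)$ if and only if they compare modulo indices (Theorem \ref{general});
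\item every Milnor square over $C$ induces an isomorphism of ordered monoids
\[
\Cusim(D)/\partial K_1(C)\cong \Cusim(A)\times_{\Cusim(C)}\Cusim(B)
\]
if and only if $C$ has stable rank one (Theorems \ref{MV} and \ref{converse});
\item every extension with quotient $C$ induces an isomorphism
\[
\Cusim(I)/\partial K_1(C)\cong\Ker\Cusim(\pi)
\]
if and only if $\tilde C$ is stably finite (Theorem \ref{finite});
\item for every split extension, with no finiteness assumption,
\[
\Ker\Cusim(\pi)=\im\Cusim(\iota)\cong\Cusim\big(I/(I\cap J(A))\big),
\]
where $J(A)$ is the least ideal of $A$ with $\tilde A/J(A)$ stably finite (Theorem \ref{split}).
\end{enumerate}
As applications, we describe fibrewise comparison in $C(X)$-algebras with $\dim X\leq1$ and fibres of stable rank one (Theorem \ref{fields}), and we show that $\Cusim(C([0,1],C))\cong\Lsc([0,1],\Cusim(C))$ for every separable $C$ of stable rank one (Theorem \ref{interval}).

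The closest precedent for (2) is due to Antoine, Perera, and Santiago \cite[Theorem 3.1]{APS}. They show that $\Cu(D)$ embeds in $\Cu(A)\times_{\Cu(C)}\Cu(B)$ if $C$ is separable, has stable rank one, and \emph{every ideal} of $C$ has trivial $K_1$-group. They also prove surjectivity for certain pullbacks of $C(X)$-algebras. The same $K_1$-condition is imposed on the fibres in the computations of \cite{APS,ABP}, and it is traded for simplicity, over the interval and the circle, in \cite{ADPS}. Pullbacks of two quotients of a separable algebra of stable rank one are treated in \cite{APRT}. In (2) nothing is assumed about $A$, $B$, or the ideals of $C$. In this generality the statement is false for $\Cu$, even when $K_1(C)=0$ (Example \ref{notCu}).

Section \ref{prelims} collects background and translates $\Cusim$ into the language of Hilbert C*-modules. The index is constructed in Section \ref{index}. Section \ref{MVsection} contains the Mayer--Vietoris theorems, and Section \ref{exactness} the results on extensions. The applications are given in Section \ref{applications}.

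\section{Preliminaries}\label{prelims}
Ideals are closed and two-sided. We write $\tilde A$ for the forced unitization of $A$ and $\her(a)$ for the hereditary subalgebra generated by $a$. A homomorphism and its extensions to unitizations, matrices, and stabilizations are denoted by the same letter. The numbering of results in \cite{RS} is that of the arXiv version.

\subsection{The augmented Cuntz semigroup}
The rank of $a\in(\tilde A\otimes\K)_+$ is the rank of its scalar part in $\K$. The elements of $\Cusim(A)$ are the formal differences $\ov{[a]}-n\ov{[1]}$, where $a$ has finite rank $n$. They are ordered by declaring that $\ov{[a]}-n\ov{[1]}\leq\ov{[b]}-m\ov{[1]}$ if for each $\epsilon>0$ there is $k$ such that
\[
[(a-\epsilon)_+]+(m+k)[1]\leq[b]+(n+k)[1]\quad\text{in }\Cu(\tilde A).
\]
Two differences are identified if each is below the other. There are natural maps $q\colon\Cu(A)\to\Cusim(A)$, $q([a])=\ov{[a]}$, and $K_0(A)\to\Cusim(A)$. We abbreviate $\Cusim(\phi)$ to $\phi_*$. We use the following results of \cite{RS}, none of which depends on \cite[Theorem 5.3]{RS}.
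\begin{description}
\item[A1] $\Cusim(A)$ is a Cu-semigroup: increasing sequences have suprema, each element is the supremum of a $\ll$-increasing sequence, addition respects suprema and $\ll$, and $0\ll0$. The maps $\phi_*$ and $q$ preserve suprema and $\ll$ (Lemma 3.5 and Theorems 4.4 and 4.7).
\item[A2] If $x'\ll x$, there is $z$ with $x'+z\leq0\leq x+z$ (Theorem 4.4).
\item[A3] $\Cusim$ preserves inductive limits (Theorem 5.1). In particular, if $x'\ll x$ at some stage and $x\leq y$ in the limit, then $x'\leq y$ at a later stage.
\item[A4] If $\tilde A$ is stably finite, then $K_0(A)$ maps isomorphically onto the compact elements of $\Cusim(A)$ (Theorem 6.1).
\end{description}

Let $\Gamma$ be a group of invertible elements of a Cu-semigroup $S$. We write $x\leq_\Gamma y$ if for each $x'\ll x$ there is $g\in\Gamma$ with $x'\leq y+g$. This is a preorder compatible with addition, and $S/\Gamma$ denotes the associated ordered monoid. Note that $S/\{0\}=S$.

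\subsection{Hilbert C*-modules}
See \cite{Lance,CEI} for the facts recalled here. Embeddings and isomorphisms of Hilbert modules preserve inner products. If $\phi\colon A\to B$ is a homomorphism and $E$ is a Hilbert $\tilde A$-module, we put $\phi_*E=E\otimes_\phi\tilde B$ and $\phi_*\xi=\xi\otimes1$. A map $T$ from $E$ to a Hilbert $\tilde B$-module with $\langle T\xi,T\eta\rangle=\phi(\langle\xi,\eta\rangle)$ induces an isomorphism of $\phi_*E$ onto the closed submodule generated by $T(E)$. If $\phi$ is surjective with kernel $I$, then $\phi_*E=E/EI$.

Each countably generated Hilbert $\tilde A$-module is isomorphic to $E_a=\ov{a\,\ell^2(\tilde A)}$ for some $a\in(\tilde A\otimes\K)_+$, and $\K(E_a)=\her(a)$. If $E_a$ embeds in $E_b$, then $[a]\leq[b]$. Conversely, if $[a]\leq[b]$ and $\epsilon>0$, there is $r$ with $r^*r=(a-\epsilon)_+$ and $rr^*\in\her(b)$ \cite[Proposition 2.4]{Ror}, so that $E_{(a-\epsilon)_+}$ embeds in $E_b$.

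The rank of a Hilbert $\tilde A$-module $E$ is $\dim E/EA$. If $E\cong E_a$ has finite rank $n$, we set
\[
\cl(E)=\ov{[a]}-n\ov{[1]}\in\Cusim(A).
\]
Every element of $\Cusim(A)$ has this form. The class $\cl$ is additive, commutes with $\phi_*$, and vanishes on $\tilde A^n$. It is monotone for embeddings between modules of equal rank. Since $[1]$ is compact, for $E$ of rank $n$ we have
\begin{equation}\label{positive}
\cl(E)\geq0\iff\tilde A^{n+k}\text{ embeds in }E\oplus\tilde A^k\text{ for some }k.
\end{equation}
An embedding of $\tilde A^m$ is adjointable, so its range is a direct summand.

\subsection{Stable rank one}
Suppose that $C$ has stable rank one. Then the invertibles are dense in $M_n(\tilde C)$ for all $n$ \cite{Rieffel}, and the following hold.
\begin{description}
\item[S1] Let $c\in M_n(\tilde C)$ have polar decomposition $v|c|$ in the bidual, and let $f$ be continuous and zero near $0$. Then $vf(|c|)=uf(|c|)$ for some unitary $u\in M_n(\tilde C)$ \cite[Corollary 8]{Ped}.
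\item[S2] Let $E$ and $F$ be countably generated Hilbert $\tilde C$-modules of the same finite rank. If $\cl(E)\leq\cl(F)$ then $E$ embeds in $F$, and if $\cl(E)=\cl(F)$ then $E\cong F$.
\end{description}
To obtain S2, cancel the multiples of $[1]$ in $\Cu(\tilde C)$ using \cite[Theorem 4.3]{RW}. Then apply \cite[Theorem 3]{CEI}, by which Cuntz subequivalence and equivalence amount to embedding and isomorphism in stable rank one.

\section{The index construction}\label{index}
In this section we fix a Milnor square \eqref{square} and put $I=\ker\pi$. Observe that $\tilde D$ is the pullback of $\tilde A$ and $\tilde B$ over $\tilde C$. Subscripts, as in $x_A$ and $G_B$, indicate the images of classes and modules under the maps $D\to A$ and $D\to B$.

We begin by adapting Milnor's patching of projective modules \cite[\S2]{Milnor}. Let $E$ and $F$ be countably generated Hilbert modules over $\tilde A$ and $\tilde B$, and let $h\colon\phi_*F\to\pi_*E$ be an isomorphism. With the coordinatewise operations,
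\[
M(E,F,h)=\{(\xi,\eta)\in E\times F:\pi_*\xi=h\phi_*\eta\}
\]
is a Hilbert $\tilde D$-module.

\begin{lemma}\label{patch}
The module $G=M(E,F,h)$ is countably generated, $G_A\cong E$, and $G_B\cong F$.
\end{lemma}
\begin{proof}
Since $E\to\pi_*E$ is onto, so is $G\to F$, and its kernel is $EI\times0$. Thus $G_B\cong F$. The closed submodule of $E$ generated by the first coordinates of $G$ contains $EI$. Its image in $E/EI$ is a submodule containing all the vectors $h\phi_*\eta$, so it is dense. Hence that submodule is $E$, and $G_A\cong E$.

Choose a countable subset of $G$ whose coordinates generate $E$ and $F$, and let $G_0$ be the closed submodule that it generates. Multiplying by the ideal $I\oplus0$ of $\tilde D$, we see that $G_0$ contains $EI\times0$. Since $\tilde D\to\tilde B$ is onto, $G_0$ has dense image in $F\cong G/(EI\times0)$. Hence $G_0=G$.
\end{proof}

A contraction $c\in M_n(\tilde C)$ can also be used for patching, provided that we keep only the vectors on which it is isometric. Let
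\[
N_c=\big\{(\xi,\eta)\in\tilde A^n\times\tilde B^n:\pi(\xi)=c\,\phi(\eta)\text{ and }c^*c\,\phi(\eta)=\phi(\eta)\big\}.
\]
For two such pairs we have $\pi(\xi^*\xi')=\phi(\eta^*\eta')$, so $N_c$ is a Hilbert $\tilde D$-module. Its rank is at most $n$. We call $c$ \emph{admissible} if this rank is $n$, and then we define
\[
\ind(c)=\cl(N_c)\in\Cusim(D).
\]
This requires $N_c$ to be countably generated, as it is when $A$ and $B$ are separable. To cover all cases, we let $x\leq y+\ind(c)$ mean that $x\leq y+\cl(N)$ for some countably generated closed submodule $N\subseteq N_c$ of rank $n$. When $N_c$ is countably generated this agrees with the literal meaning.

\begin{lemma}\label{indexbasic}
\begin{enumerate}[(i)]
\item If $x\leq y+\ind(c)$, then $x_A\leq y_A$ and $x_B\leq y_B$.
\item Unitaries are admissible, and $\partial[u]=\ind(u)$ defines a monoid homomorphism $\partial\colon K_1(C)\to\Cusim(D)$ that vanishes on the images of $K_1(A)$ and $K_1(B)$.
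\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $N\subseteq N_c$ has rank $n$, then $N_A$ has rank $n$ and embeds in $\tilde A^n$. So $\cl(N)_A\leq0$, and likewise $\cl(N)_B\leq0$.

(ii) If $u$ is unitary, then $N_u=M(\tilde A^n,\tilde B^n,u)$ is countably generated of rank $n$ by Lemma \ref{patch}. If $U\in M_n(\tilde A)$ and $V\in M_n(\tilde B)$ are unitaries, then $(\xi,\eta)\mapsto(U^*\xi,V\eta)$ is an isomorphism from $N_{\pi(U)u\phi(V)}$ to $N_u$. Unitaries homotopic to $1_n$ lift along $\pi$, so $\ind(u)$ depends only on the homotopy class of $u$. It remains to note that $N_{u\oplus u'}\cong N_u\oplus N_{u'}$ and $N_{1_n}=\tilde D^n$.
\end{proof}

The proof shows that $N_u\oplus N_{u^*}\cong\tilde D^{2n}$. Thus $\partial$ is the composition of $K_0(D)\to\Cusim(D)$ with Milnor's boundary map $[u]\mapsto[N_u]-n[1]$. For $B=0$ the latter is, up to sign, the usual index map. Since $(N_u)_A$ and $(N_u)_B$ are free, $[N_u]-n[1]$ vanishes in $K_0(A)$ and in $K_0(B)$.

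The next result is a converse to Lemma \ref{indexbasic} (i).

\begin{proposition}\label{dominate}
Let $z'\ll z$ in $\Cusim(D)$, and suppose that $z_A\leq0$ and $z_B\leq0$. Then $z'\leq\ind(c)$ for some admissible contraction $c$.
\end{proposition}
\begin{proof}
Write $z=\ov{[d]}-n\ov{[1]}$, where $d=(a,b)\in(\tilde D\otimes\K)_+$. Choose $0<\epsilon<1/2$ so small that $N=E_{(d-2\epsilon)_+}$ has rank $n$ and $z'\leq\cl(N)$. By hypothesis, there is $k$ such that
\[
[(a-\epsilon/2)_+]+k[1]\leq(n+k)[1]\quad\text{and}\quad[(b-\epsilon/2)_+]+k[1]\leq(n+k)[1].
\]
Replacing $d$ by $d\oplus1_k$ and $n$ by $n+k$ changes neither $z$ nor $\cl(N)$, so we may assume that $k=0$. There is then $r\in\tilde A\otimes\K$ with $r^*r=(a-\epsilon)_+$ and $1_nr=r$. Let
\[
g(\lambda)=\max(\lambda-\epsilon,\epsilon)^{-1/2},\qquad f(\lambda)=(\lambda-\epsilon)_+\,g(\lambda)^2.
\]
Then $0\leq f\leq1$ and $f=1$ on $[2\epsilon,\infty)$. The element $s=rg(a)$ satisfies $s^*s=f(a)$ and $1_ns=s$. In the same way we find $t\in\tilde B\otimes\K$ with $t^*t=f(b)$ and $1_nt=t$. Define the contraction
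\[
c=\pi(s)\phi(t)^*\in M_n(\tilde C).
\]

Let $\zeta=(\zeta_A,\zeta_B)\in N$, and put $\zeta_C=\pi(\zeta_A)=\phi(\zeta_B)$. Since $f(d)\zeta=\zeta$, both $\pi(s^*s)$ and $\phi(t^*t)$ fix $\zeta_C$. Therefore
\[
c\,\phi(t\zeta_B)=\pi(s)\zeta_C=\pi(s\zeta_A),\qquad c^*\pi(s\zeta_A)=\phi(t)\zeta_C=\phi(t\zeta_B).
\]
So $\zeta\mapsto(s\zeta_A,t\zeta_B)$ maps $N$ into $N_c$. It preserves inner products, again because $f(d)\zeta=\zeta$. As $N$ has rank $n$, we conclude that $c$ is admissible and $z'\leq\ind(c)$.
\end{proof}

\section{The Mayer--Vietoris property}\label{MVsection}
\subsection{The main theorems}
Our first theorem places no restriction on the algebras. As in the proof of weak cancellation in \cite{RS}, property A2 serves as a substitute for subtraction.

\begin{theorem}\label{general}
Consider a Milnor square \eqref{square}, and let $x,y\in\Cusim(D)$. The following are equivalent:
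\begin{enumerate}[(i)]
\item $x_A\leq y_A$ and $x_B\leq y_B$.
\item For each $x'\ll x$ there is an admissible contraction $c$ with $x'\leq y+\ind(c)$.
\end{enumerate}
\end{theorem}
\begin{proof}
That (ii) implies (i) follows from Lemma \ref{indexbasic} (i) by taking suprema.

Assume (i), and let $x'\ll x''\ll x$. Then $x''_A\ll y_A$ and $x''_B\ll y_B$, so there is $y'\ll y$ with $x''_A\leq y'_A$ and $x''_B\leq y'_B$. By A2, choose $w$ with $y'+w\leq0\leq y+w$, and set $z=x''+w$. Then $z_A\leq0$ and $z_B\leq0$. Since $x'\ll x''\leq y+z$, there is $z'\ll z$ with $x'\leq y+z'$. Now apply Proposition \ref{dominate}.
\end{proof}

We denote by $\Cusim(A)\times_{\Cusim(C)}\Cusim(B)$ the set of pairs $(x,y)$ with $\pi_*(x)=\phi_*(y)$, with coordinatewise order and addition.

\begin{theorem}\label{MV}
Let $C$ have stable rank one. For every Milnor square over $C$, the map $x\mapsto(x_A,x_B)$ induces an isomorphism of ordered monoids
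\[
\Cusim(D)/\partial K_1(C)\cong\Cusim(A)\times_{\Cusim(C)}\Cusim(B).
\]
In particular, if the images of $K_1(A)$ and $K_1(B)$ generate $K_1(C)$, then $\Cusim(D)$ itself is isomorphic to the right side.
\end{theorem}
\begin{proof}
Let $c=v|c|\in M_n(\tilde C)$ be a contraction. Apply S1, with a function $f$ such that $f(1)=1$, to get a unitary $u$. If $\zeta\in\tilde C^n$ and $c^*c\zeta=\zeta$, then $f(|c|)\zeta=|c|\zeta=\zeta$, and so $u\zeta=c\zeta$. Hence $N_c\subseteq N_u$. We may therefore take $c$ to be unitary in Theorem \ref{general} (ii), which then reads $x\leq_{\partial K_1(C)}y$. Thus the induced map is well defined and is an order embedding.

Let $(\cl(E),\cl(F))$ belong to the right side. After adding free modules, $E$ and $F$ have the same rank. By S2, there is an isomorphism $h\colon\phi_*F\to\pi_*E$. By Lemma \ref{patch}, $\cl(M(E,F,h))$ is a preimage of the given pair. The last assertion follows from Lemma \ref{indexbasic} (ii).
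\end{proof}

\subsection{Necessity of stable rank one}
We now show that a small part of the conclusion of Theorem \ref{MV} already implies its hypothesis.

\begin{lemma}\label{homotopy}
Let $R$ be a unital C*-algebra of stable rank one, $H$ a Hilbert $R$-module, and $v_0,v_1\colon R^n\to H$ embeddings. Then $v_0v_0^*$ and $v_1v_1^*$ are homotopic projections in $\K(H)$.
\end{lemma}
\begin{proof}
Choose an invertible $r\in M_n(R)$ with $\|r-v_1^*v_0\|<1$, and let $T_0=v_0+v_1(r-v_1^*v_0)$. For $T$ on the segment from $v_0$ to $T_0$ we have $\|v_0^*T-1\|<1$. For $T$ on the segment from $T_0$ to $v_1r$ we have $v_1^*T=r$. In both cases $T^*T$ is invertible, and the projections $T(T^*T)^{-1}T^*$ form the required path.
\end{proof}

The proof below ends by extending the large part of a polar decomposition to a unitary. This is a familiar way to approximate by invertibles; compare \cite[Theorem 3.2]{Brown}.

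\begin{theorem}\label{converse}
Suppose that for every Milnor square over $C$, and every $y\in\Cusim(D)$ with $y_A\geq0$ and $y_B\geq0$, there is $\gamma\in K_1(C)$ with $y+\partial\gamma\geq0$. Then $C$ has stable rank one.
\end{theorem}
\begin{proof}
Put $R=\tilde C$. Let $r\in R$ have scalar part $\mu\neq0$, and let $0<\epsilon<|\mu|$. Such elements $r$ are dense, so it suffices to find an invertible within $2\epsilon$ of $r$. Define
\[
c=r\max(|r|,\epsilon)^{-1},\qquad d_1=1-c^*c,\qquad d_2=1-cc^*.
\]
Then $c$ is a contraction with unimodular scalar part, so $d_1$ and $d_2$ are positive contractions in $C$. By functional calculus,
\begin{equation}\label{cut}
d_1(|r|-\epsilon)_+=0\quad\text{and}\quad\|c(|r|-\epsilon)_+-r\|\leq\epsilon.
\end{equation}
Let $H_i=R\oplus\ov{d_iR}$. Since $cd_1=d_2c$, the Halmos unitary
\[
h=\begin{pmatrix}c&d_2^{1/2}\\ d_1^{1/2}&-c^*\end{pmatrix}\in M_2(R)
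\]
maps $H_2$ onto $H_1$. Put $p_0=1\oplus0\in M_2(R)$ and $p_1=hp_0h^*$.

\emph{Step 1: a Milnor square.} Let $B=C_0((0,1])$, with generator $t$. Define $\psi,\phi\colon B\to C$ by $\psi(t)=d_1$ and $\phi(t)=d_2$. Let
\[
A=\{(f,a)\in B\oplus C([0,1],C):a(0)=\psi(f)\},\qquad\pi(f,a)=a(1).
\]
The map $\pi$ is onto. Let $e=(t,d_1)\in A$, where $d_1$ is regarded as a constant function. Put $E=\tilde A\oplus\ov{e\tilde A}$ and $F=\tilde B\oplus\ov{t\tilde B}$. These modules have rank one and positive classes, and $\pi_*E=H_1$, $\phi_*F=H_2$.

Apply the hypothesis to $y=\cl(M(E,F,h))$. By \eqref{positive}, after enlarging the size of a unitary $g\in M_m(R)$ that represents $\gamma$, the module $\tilde D^{1+m}$ embeds in $M(E,F,h)\oplus N_g$. The coordinates of this embedding are embeddings
\[
v\colon\tilde A^{1+m}\to E\oplus\tilde A^m,\qquad w\colon\tilde B^{1+m}\to F\oplus\tilde B^m.
\]
Regarded as $(2+m)\times(1+m)$ matrices, they satisfy $\pi(v)=(h\oplus g)\phi(w)$.

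\emph{Step 2: a homotopy.} Let $L_i=\K(H_i\oplus R^m)=\her(1\oplus d_i\oplus1_m)\subseteq M_{2+m}(R)$. The algebra $\tilde B=C([0,1])$ has stable rank one. By Lemma \ref{homotopy}, $ww^*$ is homotopic to $1\oplus0\oplus1_m$ in $\K(F\oplus\tilde B^m)$. Hence $\phi(ww^*)$ is homotopic to $p_0\oplus1_m$ in $L_2$. Conjugating by $h\oplus g$, we see that $\pi(vv^*)$ is homotopic to $p_1\oplus1_m$ in $L_1$.

On the other hand, evaluation along $[0,1]$ joins $\pi(vv^*)$ within $L_1$ to $\psi(v_0v_0^*)$, where $v_0\colon\tilde B^{1+m}\to F\oplus\tilde B^m$ is the image of $v$ under $(f,a)\mapsto f$. By Lemma \ref{homotopy} again, $\psi(v_0v_0^*)$ is homotopic to $p_0\oplus1_m$ in $L_1$. Thus $p_0\oplus1_m$ and $p_1\oplus1_m$ are homotopic in $L_1$. It follows that there is a unitary $U\in1_{2+m}+L_1$ with
\[
U(p_0\oplus1_m)U^*=p_1\oplus1_m.
\]

\emph{Step 3: a unitary in $R$.} Passing to complements, the second column of $U$ has range projection $(1_2-p_1)\oplus0_m$. So its last $m$ entries vanish. Its first two entries form a column $\zeta=(b,1+b')^{\mathrm T}$ with
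\[
b,b'\in\ov{Rd_1},\qquad\zeta^*\zeta=1,\qquad\zeta\zeta^*=1_2-p_1.
\]
The second column $\omega$ of $h$ also satisfies $\omega^*\omega=1$ and $\omega\omega^*=1_2-p_1$. Hence
\[
u=-\omega^*\zeta=c+cb'-d_2^{1/2}b
\]
is a unitary in $R$, and $u-c\in\ov{Rd_1}$. By \eqref{cut}, $u(|r|-\epsilon)_+=c(|r|-\epsilon)_+$ is within $\epsilon$ of $r$. So the invertible element $u((|r|-\epsilon)_++\epsilon)$ is within $2\epsilon$ of $r$.
\end{proof}

\begin{corollary}
The map $\Cusim(D)\to\Cusim(A)\times_{\Cusim(C)}\Cusim(B)$ is an isomorphism of ordered monoids for every Milnor square over $C$ if and only if $C$ has stable rank one and $K_1(C)=0$.
\end{corollary}
\begin{proof}
In view of Theorems \ref{MV} and \ref{converse}, only the necessity of $K_1(C)=0$ remains. Take $A=C_0((0,1],C)$ and $B=0$, so that $D$ is the suspension of $C$. Then $\tilde D$ is stably finite and the index map is an isomorphism, so $\partial$ is injective by A4. But the range of $\partial$ is mapped to $(0,0)$.
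\end{proof}

\subsection{Comparison with the Cuntz semigroup}
The next example shows that for $\Cu$ the condition on ideals in \cite[Theorem 3.1]{APS} cannot be weakened to $K_1(C)=0$.

\begin{example}\label{notCu}
Let $L=C(\T)\otimes\K$. The corona algebra of $L$ is properly infinite, and the exponential map identifies its $K_0$-group with $K_1(L)=\Z$. Choose a projection $e$ in the corona algebra that represents a generator, and let $C$ be the preimage of $\C e$ in the multiplier algebra. Then $K_1(C)=0$, and $C$ has stable rank one by \cite[Theorem 4.11]{Rieffel}. So $\Cusim$ preserves all Milnor squares over $C$.

Let $p=1\otimes e_{11}$, and let $u$ be the canonical unitary of $pCp=C(\T)$. Let $A=B=\{f\in C([0,1],C):f(0)\in\C p\}$, with $\pi=\phi$ the evaluation at $1$. The modules $pD=M(pA,pB,p)$ and $M(pA,pB,u)$ have the same images in $\Cu(A)$ and $\Cu(B)$. If they were Cuntz equivalent, $pD$ would embed in $M(pA,pB,u)$. The image of $p$ would be a pair $(\xi,\eta)$ of paths of unitaries in $C(\T)$, starting at scalars, with $\xi(1)=u\eta(1)$. Winding numbers rule this out.
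\end{example}

\section{Exactness of the functor $\Cusim$}\label{exactness}
\subsection{The ideal $J(A)$}
If $w\in M_n(\tilde A)$ is an isometry, its scalar part is unitary, so $1-ww^*\in M_n(A)$. Let $J(A)$ be the ideal generated by the entries of all these defect projections. Then $J(A)=0$ exactly when $\tilde A$ is stably finite, and $\phi(J(A))\subseteq J(B)$ for every homomorphism $\phi\colon A\to B$. We will see that $J(A)$ is the least ideal of $A$ with $\tilde A/J(A)$ stably finite. For algebras with an approximate unit of projections, the existence of a least ideal with stably finite quotient was shown by Yao \cite{Yao}.

\begin{lemma}\label{kernelq}
Let $a\in(A\otimes\K)_+$. Then $q([a])=0$ if and only if $a\in J(A)\otimes\K$.
\end{lemma}
\begin{proof}
A defect projection $e\in M_n(A)$ satisfies $[e]+n[1]=n[1]$, so $q([e])=0$. If $a\in J(A)\otimes\K$, then each $[(a-\epsilon)_+]$ is below a finite sum of such classes $[e]$. Hence $q([a])=0$.

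Conversely, let $q([a])=0$ and $\epsilon>0$. Then $E_{(a-\epsilon)_+}\oplus\tilde A^n$ embeds in $\tilde A^n$ for some $n$. On $\tilde A^n$ this embedding is an isometry $w\in M_n(\tilde A)$, and it maps $E_{(a-\epsilon)_+}$ into the range of $1-ww^*$. Thus $(a-\epsilon)_+\in J(A)\otimes\K$.
\end{proof}

\begin{proposition}\label{radical}
For any extension \eqref{ext}, the map $\pi_*\colon\Cusim(A)\to\Cusim(C)$ is surjective. It is an order isomorphism if $I\subseteq J(A)$, and it is not injective otherwise. Moreover, $\tilde A/J(A)$ is stably finite.
\end{proposition}
\begin{proof}
Positive elements of $\tilde C\otimes\K$ have positive lifts of the same rank, so $\pi_*$ is onto. If $a\in I_+\setminus J(A)$, then $q([a])$ is a nonzero element of the kernel.

Suppose that $I\subseteq J(A)$. Let $x=\ov{[a]}-n\ov{[1]}$ and $y=\ov{[b]}-n\ov{[1]}$ satisfy $\pi_*(x)\leq\pi_*(y)$. Given $\epsilon>0$, there are $k$ and $r\in\tilde A\otimes\K$ such that $(a-\epsilon)_+\oplus1_k-r^*(b\oplus1_k)r$ lies in $I\otimes\K$. If $d$ is the positive part of this difference, then
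\[
[(a-\epsilon)_+]+k[1]\leq[b]+k[1]+[d].
\]
Since $q([d])=0$ and $\epsilon$ is arbitrary, $x\leq y$.

Finally, take $I=J(A)$. If $a\in A_+$ and $\pi(a)\in J(C)$, then $\pi_*(q([a]))=0$. So $q([a])=0$ and $a\in I$. Thus $J(C)=0$.
\end{proof}

Combining this with A4, we find the compact elements for every C*-algebra.

\begin{corollary}
The group of compact elements of $\Cusim(A)$ is isomorphic to $K_0(A/J(A))$.
\end{corollary}

\begin{lemma}\label{free}
If $\tilde A$ is stably finite and $E$ has rank $n$ and $\cl(E)=0$, then $E\oplus\tilde A^k\cong\tilde A^{n+k}$ for some $k$.
\end{lemma}
\begin{proof}
By \eqref{positive}, $E\oplus\tilde A^k\cong\tilde A^{n+k}\oplus E_a$ for some $k$ and some $a$ of rank zero. Then $q([a])=\cl(E)=0$, so $a=0$ by Lemma \ref{kernelq}.
\end{proof}

\subsection{Arbitrary extensions}
Regard \eqref{ext} as a Milnor square with $B=0$ and $D=I$. Then $\tilde B=\C$, so the admissible contractions are precisely the isometries $w\in M_n(\tilde C)$, and
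\[
N_w\cong\{\xi\in\tilde A^n:\pi(\xi)\in w\C^n\}.
\]

\begin{theorem}\label{extensions}
Consider an arbitrary extension \eqref{ext}.
\begin{enumerate}[(i)]
\item For $x,y\in\Cusim(I)$, we have $\iota_*(x)\leq\iota_*(y)$ if and only if for each $x'\ll x$ there is an isometry $w$ over $\tilde C$ with $x'\leq y+\ind(w)$.
\item $\Ker\pi_*$ is the image of $\Cusim(\pi^{-1}(J(C)))$ in $\Cusim(A)$.
\item If $\tilde C$ is stably finite, then $\iota_*$ induces an isomorphism $\Cusim(I)/\partial K_1(C)\cong\Ker\pi_*$ of ordered monoids.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) This is Theorem \ref{general}, since $\Cusim(0)=\{0\}$.

(ii) By Proposition \ref{radical}, replacing $C$ by $C/J(C)$ does not change $\Ker\pi_*$. We may thus assume that $J(C)=0$. This case is \cite[Theorem 5.3 (i)]{RS}, and patching gives a short proof. Clearly $\pi_*\iota_*=0$. Let $\pi_*(\cl(E))=0$. By Lemma \ref{free}, after adding a free module to $E$ there is an isomorphism $h\colon\tilde C^n\to\pi_*E$. By Lemma \ref{patch}, $\cl(E)=\iota_*(\cl(M(E,\C^n,h)))$.

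(iii) Here all isometries over $\tilde C$ are unitaries and $J(C)=0$. Apply (i) and (ii).
\end{proof}

\subsection{Split extensions}
\begin{theorem}\label{split}
Suppose that \eqref{ext} splits, and let $I_0=I\cap J(A)$. Then $\im\iota_*=\Ker\pi_*$, and $\iota_*$ factors as the surjection $\Cusim(I)\to\Cusim(I/I_0)$ followed by an isomorphism of ordered monoids
\[
\Cusim(I/I_0)\cong\Ker\pi_*.
\]
The map $\iota_*$ is an order embedding if $I_0=J(I)$, and it is not injective otherwise.
\end{theorem}
\begin{proof}
Let $\lambda$ be a splitting. Since $\pi(J(A))\subseteq J(C)$ and $\lambda(J(C))\subseteq J(A)$, we have $\pi(J(A))=J(C)$, and we obtain a split extension
\[
0\longrightarrow I/I_0\longrightarrow A/J(A)\longrightarrow C/J(C)\longrightarrow0.
\]
Theorem \ref{extensions} (iii) applies to it by Proposition \ref{radical}, and $\partial=0$ by Lemma \ref{indexbasic} (ii). So $\Cusim(I/I_0)$ maps isomorphically onto the kernel of $\Cusim(A/J(A))\to\Cusim(C/J(C))$. Proposition \ref{radical} identifies this kernel with $\Ker\pi_*$. The remaining assertions follow from the same proposition applied to $I\to I/I_0$, since $J(I)\subseteq I_0$.
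\end{proof}

\begin{theorem}\label{finite}
The following are equivalent for a C*-algebra $C$:
\begin{enumerate}[(i)]
\item $\tilde C$ is stably finite.
\item For every extension with quotient $C$, the map $\iota_*$ induces an isomorphism of ordered monoids $\Cusim(I)/\partial K_1(C)\cong\Ker\pi_*$.
\item For every split extension with quotient $C$, the map $\iota_*$ is injective.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{extensions} shows that (i) implies (ii). Since $\partial=0$ for split extensions, (ii) implies (iii).

Suppose that $J(C)\neq0$. Let $\rho$ be a faithful representation of $C$ on a Hilbert space $\mathcal H$. Let
\[
A=\{(k+\rho(c),c):k\in\K(\mathcal H),\ c\in C\},\qquad I=\K(\mathcal H)\oplus0.
\]
This extension is split by $\lambda(c)=(\rho(c),c)$. We have $J(I)=0$, whereas $I\cap J(A)\supseteq\lambda(J(C))I\neq0$. By Theorem \ref{split}, $\iota_*$ is not injective.
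\end{proof}

\subsection{Examples}
\begin{example}\label{counter}
Represent $\mathcal O_2$ unitally on $\ell^2$, and let $A=\K+\mathcal O_2$. This is a split extension with ideal $\K$. The unit of $A$ is a sum of two defect projections, so $J(A)=A$ and $\Cusim(A)=\{0\}$. But $\Cusim(\K)=\Z\cup\{\infty\}$. Hence \cite[Theorem 5.3 (ii)]{RS} does not hold as stated. The step that needs finiteness in its proof is the equality $u_1^*1_nu_1=1_n$; in general one gets only $u_1^*1_nu_1\leq1_n$.

The consequences drawn from that theorem in \cite{RS} are not affected. The proof of stability uses only the quotients $\C$ and $M_2(\C)$, and additivity over direct sums is the case $C=0$ of Theorem \ref{MV}.
\end{example}

\begin{remark}
This failure cannot be avoided by a further change of definition. Let $F$ be any functor to ordered monoids with a natural homomorphism $\theta\colon K_0\to F$ that sends classes of projections to positive elements. Let $e\in\K$ be a rank one projection. In $K_0(\K+\mathcal O_2)$ we have $[e]+[1-e]=0$, and so $\theta([e])=0$. If $F(\K)\to F(\K+\mathcal O_2)$ is injective, then $\theta$ vanishes on $K_0(\K)$.
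\end{remark}

\begin{example}
For extensions that do not split, $\pi^{-1}(J(C))$ cannot be replaced by $I$ in Theorem \ref{extensions} (ii). Let $A=\{f\in C([0,1],\mathcal O_\infty):f(0)\in\C1\}$, and let $\pi$ be the evaluation at $1$. It induces an isomorphism in K-theory, so $K_0(I)=0$. A defect projection over $A$ vanishes at $0$, and therefore everywhere. Thus $J(A)=0$ and $x=q([1_A])\neq0$. Since $\Cusim(\mathcal O_\infty)=\{0\}$, we have $x\in\Ker\pi_*$.

Suppose that $x=\iota_*(z)$, where $z=\ov{[a]}-n\ov{[1]}$ and $a\in(\tilde I\otimes\K)_+$. The $\tilde A$-module $E_a\oplus(1-1_A)\tilde A$ has class $0$, so it is stably free by Lemma \ref{free}. Then $\her(a)$, taken in $\tilde A\otimes\K$, is unital, and so $0$ is isolated in the spectrum of $a$. Hence $z$ comes from $K_0(I)=0$, a contradiction.
\end{example}

\begin{example}
For the Toeplitz extension, $\Cusim(I)=\Z\cup\{\infty\}$ and $\partial K_1(C(\T))=\Z$. We have $\infty\leq_\Z0$, so $\Ker\pi_*=\{0\}$, although no integer lies above $\infty$. Thus the index in Theorem \ref{general} must be allowed to depend on $x'$.
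\end{example}

\section{Algebras over one-dimensional spaces}\label{applications}
\subsection{Fibrewise comparison}
Let $X$ be compact and metrizable, and let $A$ be a $C(X)$-algebra. For a closed set $Y\subseteq X$, let $A(Y)=A/C_0(X\setminus Y)A$. We write $x|_Y$ for the image of $x\in\Cusim(A)$ in $\Cusim(A(Y))$, and $x(t)$ when $Y=\{t\}$. The fibre $A(t)$ is the inductive limit of the algebras $A(Y)$ over the closed neighborhoods of $t$. By A3,
\begin{equation}\label{local}
x'\ll x\text{ and }x(t)\leq y(t)\implies x'|_Y\leq y|_Y\text{ for some closed neighborhood $Y$ of $t$.}
\end{equation}

\begin{theorem}\label{fields}
Suppose that $\dim X\leq1$ and that all fibres of $A$ have stable rank one. Let $\Gamma$ be the image in $\Cusim(A)$ of the kernel of $K_0(A)\to\prod_tK_0(A(t))$. Then $x(t)\leq y(t)$ for all $t\in X$ if and only if $x\leq_\Gamma y$.
\end{theorem}
\begin{proof}
Only the forward implication needs proof. Let $x'\ll x$, choose $z$ with $x'+z\leq0\leq x+z$, and put $w=y+z$. Then $w(t)\geq0$ for all $t$. By \eqref{local}, $X$ is covered by finitely many open sets on whose closures $w$ is positive.

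We use two standard forms of the condition $\dim X\leq1$ \cite{Eng}. First, after refining, our cover consists of two finite families of pairwise disjoint open sets. Let $U_1$ and $U_2$ be their unions. Second, there is an open set $V$ with $X\setminus U_2\subseteq V\subseteq\ov V\subseteq U_1$ whose boundary $Z$ has dimension at most zero. Put $Y_1=\ov V$ and $Y_2=X\setminus V$. Each $Y_i$ is a finite disjoint union of compact sets on which $w$ is positive. By the case $C=0$ of Theorem \ref{MV}, $w|_{Y_i}\geq0$.

The algebra $A(Z)$ has stable rank one. Indeed, let $a\in A(Z)$, $\mu\in\C\setminus\{0\}$, and $\epsilon>0$. For each $t\in Z$ there is $b\in A(Z)$ with $\|a-b\|<\epsilon$ such that $\mu+b$ is invertible at $t$, and hence over a clopen neighborhood of $t$. These elements can be combined along a finite clopen partition of $Z$.

Finally, $A$ is the pullback of $A(Y_1)$ and $A(Y_2)$ over $A(Z)$. By Theorem \ref{MV}, $w+\partial\gamma\geq0$ for some $\gamma\in K_1(A(Z))$. The boundary class of $\gamma$ vanishes in both groups $K_0(A(Y_i))$, so $\partial\gamma\in\Gamma$. We conclude that $x'\leq x'+z+y+\partial\gamma\leq y+\partial\gamma$.
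\end{proof}

\subsection{The interval and mapping tori}
A function $f$ from $[0,1]$ to a Cu-semigroup is lower semicontinuous if the set $\{t:s\ll f(t)\}$ is open for every $s$. The analogue for $\Cu$ of the next theorem is known when all ideals of $C$ have trivial $K_1$-group \cite[Section 2]{APS}, and when $C$ is simple \cite[Section 2]{ADPS}. We borrow from \cite{APS} the use of step functions to prove surjectivity.

\begin{theorem}\label{interval}
Let $C$ be a separable C*-algebra of stable rank one. Then evaluation at points defines an isomorphism of ordered monoids
\[
\Cusim(C([0,1],C))\cong\Lsc([0,1],\Cusim(C)).
\]
\end{theorem}
\begin{proof}
Let $S=\Cusim(C([0,1],C))$. In Theorem \ref{fields} we have $\Gamma=0$, so we may regard $S$ as a monoid of functions with the pointwise order. It contains the constants. Applying \eqref{local} with $x'$ and $x$ constant shows that its elements are lower semicontinuous. It remains to prove surjectivity.

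First we realize a single jump. Let $s\leq r$ in $\Cusim(C)$. By S2, we can write $s=\ov{[a]}-n\ov{[1]}$ and $r=\ov{[b]}-n\ov{[1]}$ with $a\in\her(b)$. Let $b'$ be strictly positive in the ideal $\her(b)\cap(C\otimes\K)$ of $\her(b)$. The quotient by this ideal is $M_n(\C)$, where $a$ is invertible. So $a+\delta b'$ is strictly positive in $\her(b)$ for all $\delta>0$. Hence, over any closed interval, $t\mapsto a+(t-t_*)_+b'$ realizes the function equal to $s$ for $t\leq t_*$ and to $r$ for $t>t_*$. The mirror image is realized in the same way. By the surjectivity in Theorem \ref{MV}, any function obtained by joining finitely many such pieces, with matching values at the endpoints, belongs to $S$.

Now let $f$ be lower semicontinuous, and put
\[
P=\{x\in S:x\ll y\leq f\text{ for some }y\in S\}.
\]
Let $x_1,\ldots,x_k\in P$, where $k\geq0$, and let $\tau\in[0,1]$ and $s\ll f(\tau)$. We claim that there is $y\in S$ with $y\leq f$, $s\leq y(\tau)$, and $x_i\leq y$ for all $i$.

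Choose $x_i'\in P$ with $x_i\ll x_i'$. For each $t$ there is an element way below $f(t)$ that dominates all the $x_i'(t)$. Using \eqref{local}, the lower semicontinuity of $f$, and a Lebesgue number, we find a partition $0=t_0<\dots<t_N=1$ containing $\tau$, and elements $s_1,\ldots,s_N$, such that
\[
x_i(t)\leq s_j\ll f(t)\quad\text{for all $i$ and all }t\in[t_{j-1},t_j].
\]
Choose $r_j\ll f(t_j)$ dominating $s_j$ and $s_{j+1}$ (those that are defined), and also $s$ if $t_j=\tau$. Choose small relatively open intervals $W_j\ni t_j$, with disjoint closures, on which $r_j\ll f$. Let $y$ be equal to $r_j$ on $W_j$ and to $s_j$ on $[t_{j-1},t_j]\setminus(W_{j-1}\cup W_j)$. This function is made of single jumps, so $y\in S$. The claim follows.

If we apply the claim to slightly larger $x_i$ and $s$, and then replace $y$ by a suitable element way below it, we can take $y\in P$. So $P$ is nonempty and upward directed, and its pointwise supremum is $f$. By separability there is a countable subset of $S$ with a member between any two elements $x\ll x'$ (apply \cite[Lemma 1.3]{APS} to the unitization). Therefore $P$ contains a cofinal increasing sequence. Since evaluations preserve suprema, the supremum of this sequence in $S$ is $f$.
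\end{proof}

\begin{example}
Let $\alpha$ be an automorphism of a separable C*-algebra $C$ of stable rank one. The mapping torus $M_\alpha=\{a\in C([0,1],C):a(1)=\alpha(a(0))\}$ is the pullback of $C([0,1],C)$ and $C$ over $C\oplus C$. By Theorems \ref{MV} and \ref{interval},
\[
\Cusim(M_\alpha)/\partial K_1(C\oplus C)\cong\{f\in\Lsc([0,1],\Cusim(C)):f(1)=\alpha_*(f(0))\}.
\]
By Lemma \ref{indexbasic} (ii), $\partial$ factors through the cokernel of $\mathrm{id}-K_1(\alpha)$. So if $\mathrm{id}-K_1(\alpha)$ is onto, the right side is $\Cusim(M_\alpha)$ itself.
\end{example}

\end{document}
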